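\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bx}[1]{\mathbin{\square_{#1}}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\LM}{\mathrm{LM}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\PSh}{\mathrm{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\Tot}{Tot}
\newcommand{\bA}{\mathbb{A}}
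\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Convolution and centers in higher monoidal $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $\infty$-categorical form of the $(n+1)$-oidal Deligne
conjecture of Batanin and Markl for every $n$. Let $\cD$ be an
$\infty$-category with $n+1$ monoidal products whose interchange maps
need not be invertible, and let $\cK$ be an $n$-oidal $\infty$-category
enriched over $\cD$. We show that the homotopy center of an $n$-oid $M$
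in $\cK$ is an $(n+1)$-oid in $\cD$, and that it is the final
$(n+1)$-oid acting on $M$. One of its products is composition, and the
others are convolution products. We assume only that $\cD$ has
totalizations.
\end{abstract}

\maketitle

\section{Introduction}

An $n$-oidal category carries $n$ monoidal products, possibly with
different units, and interchange maps
\[ (X\bx{j}Y)\bx{i}(X'\bx{j}Y')\longrightarrow
   (X\bx{i}X')\bx{j}(Y\bx{i}Y')\qquad (i<j) \]
that are not required to be invertible. These categories were defined by
Aguiar and Mahajan \cite{AM}, extending the iterated monoidal categories
of \cite{BFSV}. The case $n=2$ is that of duoidal categories. An $n$-oid
is an object with $n$ compatible monoid structures, one for each
product. Torii \cite{T1,T2} carried these notions over to
$\infty$-categories, where they generalize $E_n$-monoidal
$\infty$-categories and $E_n$-algebras.

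Deligne's conjecture asserts that the Hochschild complex of an
associative algebra is an $E_2$-algebra. Its higher version asserts that
the Hochschild complex of an $E_n$-algebra in a symmetric monoidal
category is an $E_{n+1}$-algebra. This was proved in
\cite{HKV}, \cite[\S5.3]{HA}, \cite{Fr} and \cite{Th}. Lurie and Thomas
characterize the resulting $E_{n+1}$-algebra by a universal property.
Farr \cite{Fa} has recently constructed centers and centralizers for
algebras over a class of dg operads.

Tamarkin's work on dg categories \cite{Ta} led Batanin and Markl to a
different generalization. They considered a monoid in a monoidal
category enriched over a duoidal category. They proved that its center
is a duoid \cite{BM1} and that a contractible $2$-operad acts on its
homotopy center \cite{BM2}. In the introduction of \cite{BM1} they
conjectured the same in every dimension: the homotopy center of an
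$n$-oid should be an $(n+1)$-oid up to coherent homotopy, lifting the
structure on its center. They express the coherence by an action of a
contractible $(n+1)$-operad. We know of no proof for $n\ge 2$.
The closest work is that of Shoikhet \cite{Sh}, who proposes colored
higher operads for a higher Deligne conjecture and proves their
contractibility for $n=2,3$. The proof for $E_n$-algebras does not apply
as it stands. It uses that the tensor product of two algebras is an
algebra, whereas the $\bx{0}$-product of two $\bx{1}$-algebras is in
general not one.

The aim of this paper is to prove the conjecture in the setting of
$\infty$-categories. Let $\cD$ be an $(n+1)$-oidal $\infty$-category
with products $\bx{0},\dots,\bx{n}$. Let $\cK$ be enriched over
$(\cD,\bx{0})$, with compatible products $\bx{1},\dots,\bx{n}$. For an
$n$-oid $M$ in $\cK$ we put
\[ M^{k_1,\dots,k_n}=\bigl(\cdots(M^{\bx{n}k_n})\cdots\bigr)^{\bx{1}k_1}. \]
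The homotopy center of $M$ is the nested totalization
\begin{equation}\label{eq:center}
  Z(M)=\Tot_{k_n}\cdots\Tot_{k_1}\ \cK(M^{k_1,\dots,k_n},M).
\end{equation}
Each totalization is that of a Hochschild cosimplicial object in one
direction; see Definition~\ref{def:center}. For $n=1$ this is the
cosimplicial object of Batanin and Markl.

Our first main result is the following.

\begin{theorem}[cf.~Theorem~\ref{thm:center}]\label{thm:A}
Let $n\ge1$, and suppose that $\cD$ has totalizations. For every
enriched $n$-oid $M$ in $\cK$, the homotopy center $Z(M)$ is an
$(n+1)$-oid in $\cD$. It acts on $M$, and it is final among the
$(n+1)$-oids with an action on $M$ that extends the given action of the
initial $(n+1)$-oid.
\end{theorem}

No colimits in $\cD$ or $\cK$ are needed, and the products need not
preserve any limits or colimits. To our knowledge the theorem is new for
all $n\ge2$, even when $\cD$ is the $\infty$-category of chain
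complexes, and the universal property is new already for $n=1$.
Corollary~\ref{cor:lift} compares $Z(M)$ with the ordinary center.

We should be clear about one limitation. Coherence is expressed here by
algebra objects in $\infty$-categories. We do not construct a point-set
contractible $(n+1)$-operad acting on a point-set model of $Z(M)$ for a
general $\cD$. For chain complexes such an action follows from known
rectification results (Remark~\ref{rem:operad}).

Theorem~\ref{thm:A} is proved one product at a time. An
$\infty$-category with hom objects in another is described by an
$\infty$-operad over $\LM$, the operad of an algebra and a left module.
We say that such an operad has centralizers if it satisfies a weak form
of the existence of hom objects (Definition~\ref{def:centralizer}). Hom
objects do not survive the passage to algebras. Our second main result
says that centralizers do.

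\begin{theorem}[cf.~Theorem~\ref{thm:step}]
Let $\cA$ be a monoid in the $\infty$-category of $\infty$-operads over
$\LM$. If $\cA$ has totalizations and centralizers, then so does the
$\infty$-operad of algebras in $\cA$. Its centralizers are totalizations
of centralizers in $\cA$.
\end{theorem}

The proof has a parallel in Torii's theorem on map monoidales
\cite[Theorems~1.1 and 1.2]{T3}. Torii obtains two compatible products
on the endomorphisms of a monoidale from a monoidal fibration of oplax
arrows. One is composition. The other is at first only virtual. It
becomes an actual product when the multiplication of the monoidale has
an adjoint, and it is then a convolution.

For us the fibration of operations $(X,M)\to M$ resembles that of oplax
arrows. The multiplication of $M$ has no adjoint, but it becomes
invertible once $M$ is regarded as a bimodule over itself. We form these
bimodules in presheaves on $\cD\times\cK$, where the hom functor is an
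algebra and $\cD$ commutes with $\cK$. This removes the difficulty with
$\bx{0}$ noted above. The use of the unit bimodule goes back to Kock and
To\"en \cite{KT} and to Lurie \cite[\S5.3.1]{HA}. The notions of
centralizer and center are modeled on Lurie's, and our formulation
borrows the generic factorizations of \cite{We}.

The paper has two parts. Part~\ref{part:conv} constructs the convolution
product. In \S\ref{sec:noidal} we define enriched $n$-oidal
$\infty$-categories. In \S\ref{sec:operations} we study their fibrations
of operations, and in \S\ref{sec:conv} we construct a convolution algebra
on Hochschild cochains. Part~\ref{part:center} applies it to centers. In
\S\ref{sec:centralizers} we define centralizers, and in
\S\ref{sec:step} we show that they pass to algebras. In
\S\ref{sec:center} we prove Theorem~\ref{thm:A}. Special cases are
collected in \S\ref{sec:examples}.

\begin{notation}
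From now on, category and operad mean $\infty$-category and
$\infty$-operad. We work in a universe in which the given categories are
small. A totalization is a limit over $\Delta$. Monoidal functors are
strong unless they are called lax, and $\one$ denotes a monoidal unit.
We write $\bA=\Ass^\otimes$.

The operad $\LM$ has two colors, $\mathfrak a$ and $\mathfrak m$. For an
operad $\cA$ over $\LM$ and a list $\vec X=(X_1,\dots,X_p)$ in
$\cA_{\mathfrak a}$, we write $\Mul(\vec X;W)$ and $\Mul(\vec X,A;B)$
for the spaces of operations over the standard orderings. Here
$W\in\cA_{\mathfrak a}$ and $A,B\in\cA_{\mathfrak m}$.

For a monoidal category $\cJ$ we give the category $\PSh(\cJ)$ of
presheaves of spaces the Day convolution product. The Yoneda embedding
$y$ is then monoidal. A monoidal functor $u$ induces a monoidal functor
$u_!$ with lax monoidal right adjoint $u^*$ \cite[\S4.8.1]{HA}.
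\end{notation}

\part{Convolution products on operations}\label{part:conv}

In this part we describe the operations of an enriched monoidal category
by algebras of presheaves. We then show that the Hochschild cochains
with values in such an algebra again form an algebra.

\section{Enriched $n$-oidal $\infty$-categories}\label{sec:noidal}

This section fixes the definitions. Following \cite{T2}, each new
product is a monoid structure in a category of lax functors. We allow
the first direction to be virtual, so that it can carry an enrichment.

Let $\cO^\otimes$ be $\Ass^\otimes$, $\LM^\otimes$ or a point $*$. We
write $\Op^0(\cO)$ for the category of operads over $\cO$. For the point
this means the category of categories, and inert edges are equivalences.

\begin{definition}
We define a subcategory $\Op^n(\cO)$ of the categories over
$\cO^\otimes\times\bA^n$ by induction on $n$. An object
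\[ \cX\longrightarrow(\cO^\otimes\times\bA^{n-1})\times\bA \]
is the unstraightening, over the last factor, of an associative monoid
$\bA\to\Op^{n-1}(\cO)$. An edge of $\cX$ is \emph{inert} if it is
coCartesian over an inert map in the last factor, or if it is an inert
edge of a fiber over that factor. A morphism is a functor over
$\cO^\otimes\times\bA^n$ that preserves inert edges. Finite products are
fiber products over $\cO^\otimes\times\bA^n$.

A morphism is \emph{strong} if it preserves the coCartesian edges over
the last factor and is strong on the fibers. For $n=0$ every morphism is
strong. The fiber $\cX_0$ over $(\langle1\rangle,\dots,\langle1\rangle)$
is the \emph{underlying} operad, or category, of $\cX$.
\end{definition}

By induction and the Segal conditions, a strong morphism is an
equivalence if it is one on underlying operads.

An \emph{$n$-oidal category} is an object of $\Op^n(*)$. Thus $\Op^1(*)$
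consists of monoidal categories and lax monoidal functors. It is a full
subcategory of $\Op^0(\Ass)$, and so $\Op^{n+1}(*)$ is a full
subcategory of $\Op^n(\Ass)$.

Let $\cO$ be $\Ass$ or $\LM$, let $\cX\in\Op^n(\cO)$, and let $\cQ$ be
an operad over $\cO$. We define $\Alg_\cQ(\cX)$ to be the full
subcategory of
\[ \Fun(\cQ^\otimes,\cX)
   \times_{\Fun(\cQ^\otimes,\cO^\otimes\times\bA^n)}\bA^n \]
on the functors that preserve inert edges. Here $a\in\bA^n$ is sent to
the pair formed by the structure map of $\cQ$ and the constant functor
at $a$.

\begin{lemma}\label{lem:alg}
The category $\Alg_\cQ(\cX)$ is $n$-oidal, with underlying category
$\Alg_\cQ(\cX_0)$. It is functorial in $\cX$ and contravariantly
functorial in $\cQ$. Strong morphisms in $\cX$ and all morphisms in
$\cQ$ induce strong functors.
\end{lemma}

\begin{proof}
We argue by induction on $n$, showing also that inert edges are detected
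pointwise and that the construction preserves finite products in $\cX$.
The case $n=0$ is clear.

For $n>0$, the displayed fiber product is a coCartesian fibration over
the last factor $\bA$, with pointwise coCartesian edges
\cite[Proposition~3.1.2.1]{HTT}. The transport functors of $\cX$
preserve inert edges. Hence $\Alg_\cQ(\cX)$ is closed under transport,
and it is classified by $a\mapsto\Alg_\cQ(\cX_a)$. By induction this is
a monoid in $\Op^{n-1}(*)$. The other assertions follow from the
pointwise description of coCartesian edges.
\end{proof}

In particular, if $\cC$ is $n$-oidal, then $\Alg(\cC)=\Alg_\Ass(\cC)$ is
$(n-1)$-oidal. It consists of the algebras for the first product. We
write $\Alg^i(\cC)$ for the $i$-fold iterate. An \emph{$n$-oid} in $\cC$
is an object of $\Alg^n(\cC)$. For $n\ge1$ the unit of the monoidal
category $\Alg^{n-1}(\cC)$ is an initial $n$-oid.

\begin{definition}\label{def:enriched}
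An \emph{enriched $n$-oidal category} is an object $\cX$ of
$\Op^n(\LM)$ with the following properties.
\begin{enumerate}
\item The restriction of $\cX$ to $\Ass\subset\LM$ is an $(n+1)$-oidal
category $\cD$.
\item For all objects $A,B$ of color $\mathfrak m$ there are an object
$\cK(A,B)$ of $\cD$ and an operation $(\cK(A,B),A)\to B$ that induces
equivalences
\[ \Mul(\vec X;\cK(A,B))\simeq\Mul(\vec X,A;B) \]
in $\cX_0$, for all lists $\vec X$.
\end{enumerate}
The objects of color $\mathfrak m$ form an $n$-oidal category $\cK$. We
say that $\cK$ is \emph{enriched over} $\cD$.
\end{definition}

Put $\LMod(\cX)=\Alg_\LM(\cX)$. An object of $\Alg^n(\LMod(\cX))$
consists of an $(n+1)$-oid $R$ in $\cD$, an $n$-oid $M$ in $\cK$, and an
\emph{action} of $R$ on $M$. Let $v$ be the initial $(n+1)$-oid. Its
underlying object is the unit of $\bx{n}$.

\begin{definition}
An \emph{enriched $n$-oid} in $\cK$ is an $n$-oid $M$ with an action of
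$v$.
\end{definition}

For ordinary categories and $n=1$, these definitions give the monoidal
$\cD$-categories of \cite{BM1} and the monoids in them. The action of
$v$ is the monoid map $v\to\cK(M,M)$ that is part of the definition
there.

The $i$-oids in $\cD$ are not closed under $\bx{0}$. They do, however,
form an operad.

\begin{lemma}\label{lem:operads}
Let $\cX\in\Op^n(\LM)$. There are operads $\cX_0,\dots,\cX_n$ over $\LM$
such that $\Alg_\cQ(\cX_i)$ is the underlying category of
$\Alg^i(\Alg_\cQ(\cX))$, naturally in $\cQ$. For $i<n$ the operad
$\cX_i$ is a monoid in $\Op^0(\LM)$, and
\[ \Alg_\cQ(\cX_{i+1})\simeq\Alg(\Alg_\cQ(\cX_i)). \]
\end{lemma}

\begin{proof}
Let $\Phi_i(\cQ)$ be the underlying category of
$\Alg^i(\Alg_\cQ(\cX))$. For $i<n$, Lemma~\ref{lem:alg} lifts $\Phi_i$
to a functor to monoidal categories and monoidal functors, and
$\Phi_{i+1}=\Alg\circ\Phi_i$. The functor $\Phi_0$ takes colimits to
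limits. Limits of monoidal categories are computed on underlying
categories and are preserved by $\Alg$. Hence every $\Phi_i$ takes
colimits to limits.

Let $\cQ\otimes I$ be the tensor of $\cQ$ with a category $I$. There is
a natural strong functor from $\Alg_{\cQ\otimes I}(\cX)$ to
$\Fun(I,\Alg_\cQ(\cX))$ with its pointwise products. It is an
equivalence on underlying categories, and therefore an equivalence.
Since $\Alg$ commutes with $\Fun(I,-)$, we get natural equivalences
$\Phi_i(\cQ\otimes I)\simeq\Fun(I,\Phi_i(\cQ))$, monoidal for $i<n$.

The category $\Op^0(\LM)$ is presentable. So the core of $\Phi_i$ is
represented by an operad $\cX_i$, which is a monoid for $i<n$. Taking
$I=\Delta^k$ identifies the complete Segal spaces of $\Phi_i(\cQ)$ and
$\Alg_\cQ(\cX_i)$, compatibly with the monoid structures.
\end{proof}

A monoid $\cA$ in $\Op^0(\LM)$ is an object of $\Op^1(\LM)$. We write
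$\Alg(\cA)$ for the operad $\cA_1$ given by the lemma. Thus
$\cX_{i+1}=\Alg(\cX_i)$.

\section{Monoidal fibrations of operations}\label{sec:operations}

In this section we express the operations of $\Alg(\cA)$ as maps between
algebras of presheaves. We begin with the monoidal Grothendieck
construction; see \cite{Ra}.

A \emph{monoidal right fibration} is a monoidal functor whose underlying
functor is a right fibration. A right fibration is conservative. Hence a
lax monoidal functor between monoidal right fibrations over the same
base is monoidal. For an algebra $G$ in $\PSh(\cJ)$ we put
\[ \el(G)=\cJ\times_{\PSh(\cJ)}\PSh(\cJ)_{/G}, \]
where the slice has the monoidal structure of \cite[\S2.2.2]{HA}.

\begin{lemma}\label{lem:el}
The functor $\el$ is an equivalence from $\Alg(\PSh(\cJ))$ to the
category of monoidal right fibrations over $\cJ$. It takes $u^*$ to
pullback along a monoidal functor $u$. The fiber of $\Alg(\el(G))$ over
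$R\in\Alg(\cJ)$ is $\Map_\Alg(yR,G)$.
\end{lemma}

\begin{proof}
The inverse sends $\pi:\cE\to\cJ$ to $\pi_!(*)$, where the final
presheaf $*$ has its unique algebra structure. There are natural
monoidal functors $\cE\to\el(\pi_!(*))$ and, for $\cE=\el(G)$, natural
algebra maps $\pi_!(*)\to G$. They are equivalences by the ordinary
Grothendieck construction. The second assertion follows from the
adjunction between $u_!$ and $u^*$. The third holds because an algebra
in $\PSh(\cJ)_{/G}$ is an algebra over $G$.
\end{proof}

Recall that a bifibration $(s,t):\cC\to\cJ\times\cK$ in the sense of
\cite[\S2.4.7]{HTT} is classified by a functor from
$\cJ^{\rm op}\times\cK$ to spaces. The functor $t$ is a coCartesian
fibration whose coCartesian edges are those inverted by $s$. Each fiber
of $t$ is a right fibration over $\cJ$. The next proof is the one used
for oplax arrows in \cite[\S6]{T3}.

\begin{lemma}\label{lem:bifib}
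Let $(s,t):\cC\to\cJ\times\cK$ be a monoidal functor and a bifibration,
and let $B:\bA\to\cK^\otimes$ be an algebra. Then
$\cC_B^\otimes=\cC^\otimes\times_{\cK^\otimes}\bA$ is a monoidal
category, and $s:\cC_B\to\cJ$ is a monoidal right fibration. The
category $\Alg(\cC_B)$ is the fiber of $\Alg(\cC)$ over $B$.
\end{lemma}

\begin{proof}
The functor $t^\otimes$ preserves coCartesian edges over $\bA$ and is a
coCartesian fibration on each fiber. By the dual of
\cite[Proposition~2.4.2.11]{HTT} it is a locally coCartesian fibration.
Its locally coCartesian edges are the composites of an edge coCartesian
over $\bA$ with an edge inverted by $s^\otimes$.

Since $s$ is monoidal, the edges inverted by $s$ are closed under tensor
products. So locally coCartesian edges compose, and $t^\otimes$ is a
coCartesian fibration by the dual of \cite[Proposition~2.4.2.8]{HTT}.
Its pullback along $B$ is therefore a monoidal category. The description
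of the coCartesian edges shows that $s$ is monoidal on it. The last
assertion is the universal property of the pullback.
\end{proof}

For the rest of this section let $\cA$ be a monoid in $\Op^0(\LM)$. We
write $\cD=\cA_{\mathfrak a}$ and $\cK=\cA_{\mathfrak m}$. These are
monoidal categories under the product $\otimes$ that comes from the
monoid structure.

For $p\ge1$, let $\cU_p$ be the category of operations $\vec X\to W$
with $p$ inputs. Let $\cV_p$ be the category of operations
$(\vec X,N)\to N'$. Both have the form $\Alg_\cQ(\cA)$, where $\cQ$ is
free on one operation. So they are monoidal, and the projections
\[ (s,t):\cU_p\longrightarrow\cD^p\times\cD,\qquad
   \cV_p\longrightarrow(\cD^p\times\cK)\times\cK \]
are monoidal bifibrations. Taking $\cQ$ to be free on two composable
operations shows that composition is a monoidal functor
\begin{equation}\label{eq:composition}
  \cU_p\times_\cD\cV_1\longrightarrow\cV_p
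\end{equation}
over $\cD^p\times\cK\times\cK$. Applying $\Alg$ to these categories and
functors gives the corresponding ones for $\Alg(\cA)$.

Let $W\in\Alg(\cD)$ and $B\in\Alg(\cK)$. By Lemmas~\ref{lem:el} and
\ref{lem:bifib}, the presheaves
\[ F^p_W=\Mul_\cA(-;W)\in\PSh(\cD^p),\qquad
   G^p_B=\Mul_\cA(-,-;B)\in\PSh(\cD^p\times\cK) \]
are algebras. For $\vec R\in\Alg(\cD)^p$ and $A\in\Alg(\cK)$ we have
\begin{align}
 \Mul_{\Alg(\cA)}(\vec R;W)&\simeq\Map_\Alg(y\vec R,F^p_W),
   \label{eq:mulD}\\
 \Mul_{\Alg(\cA)}(\vec R,A;B)&\simeq\Map_\Alg(y(\vec R,A),G^p_B).
   \label{eq:mulK}
\end{align}

\begin{definition}
An operad over $\LM$ \emph{has totalizations} if its category of color
$\mathfrak a$ has totalizations and $\Mul(\vec X;-)$ preserves them for
every nonempty list $\vec X$.
\end{definition}

\begin{lemma}\label{lem:tot}
If $\cA$ has totalizations, then so does $\Alg(\cA)$, and the forgetful
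functor $\Alg(\cD)\to\cD$ preserves them.
\end{lemma}

\begin{proof}
The forgetful functor from the algebras in a monoidal category creates
limits \cite[\S3.2.2]{HA}. It remains to treat the spaces of operations.

The mapping space in $\cU_p$ from $\vec X'\to W'$ to $\vec X\to W$ is
\[ \Map(\vec X',\vec X)\times_{\Mul(\vec X';W)}\Map(W',W). \]
So a cone over a cosimplicial object of $\cU_p$ is a limit cone if its
image under $s$ is constant and its image under $t$ is a limit cone.
Since $\Mul(\vec X;-)$ preserves totalizations, every cosimplicial
object with constant image under $s$ extends to such a cone. Both
statements then hold in $\Alg(\cU_p)$ as well.

Let $W^\bullet$ be a cosimplicial algebra with limit $W$, and fix
$\vec R$. By uniqueness of limits, the space of lifts of the limit cone
to $\Alg(\cU_p)$ over $\vec R$ is equivalent to the space of lifts of
$W^\bullet$. These spaces are $\Mul_{\Alg(\cA)}(\vec R;W)$ and
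$\Tot\Mul_{\Alg(\cA)}(\vec R;W^\bullet)$.
\end{proof}

\section{The convolution algebra of Hochschild cochains}\label{sec:conv}

We now construct the convolution product. It is defined on maps from the
unit bimodule, which is a comonoid, to an algebra of presheaves.

Let $\cJ$ and $\cK$ be monoidal categories and let $A\in\Alg(\cK)$. We
write $\mu_k:A^{\otimes k}\to A$ for the multiplication.

\begin{proposition}\label{prop:conv}
Let $G$ be an algebra in $\PSh(\cJ\times\cK)$ and let
$f:y(\one,A)\to G$ be a map of algebras. There is an algebra
$Y=Y(G,f)$ in $\PSh(\cJ)$ with the following properties.
\begin{enumerate}
\item The underlying presheaf of $Y$ is the totalization of a
cosimplicial presheaf with terms $Y^k=G(-,A^{\otimes k})$. The unit
$y\one\to Y$ has components $f\mu_k$.
\item Naturally in $R\in\Alg(\cJ)$, the space $\Map_\Alg(yR,Y)$ is the
fiber over $f$ of
\[ \Map_\Alg(y(R,A),G)\longrightarrow\Map_\Alg(y(\one,A),G). \]
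\item The algebra $Y$, the cosimplicial presheaf $Y^\bullet$ and the
equivalences in {\rm(1)} and {\rm(2)} are natural in $(G,f)$. They are
compatible with restriction along monoidal functors $\cJ'\to\cJ$.
\end{enumerate}
\end{proposition}

\begin{proof}
We also write $A$ for $yA$. The external product
\[ \boxtimes:\PSh(\cJ)\times\PSh(\cK)\longrightarrow\PSh(\cJ\times\cK) \]
is monoidal and preserves geometric realizations.

Let $\cB$ be the category of bimodules over $\one\boxtimes A=y(\one,A)$
in $\PSh(\cJ\times\cK)$. It is monoidal under the relative tensor
product. Its algebras are the algebras under $y(\one,A)$
\cite[Corollary~3.4.1.7, Theorems~3.4.4.2 and 4.4.1.28]{HA}. Thus
$(G,f)$ is an algebra in $\cB$.

The external product induces a monoidal functor on categories of
bimodules. A bimodule over $\one$ is just an object of $\PSh(\cJ)$, and
$A$ is the unit of the category of $A$-bimodules. Hence
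\[ \Lambda:\PSh(\cJ)\longrightarrow\cB,\qquad S\longmapsto S\boxtimes A \]
is monoidal. It preserves colimits, so it has a lax monoidal right
adjoint $\Gamma$, and the adjunction passes to algebras
\cite[\S7.3.2]{HA}. We put $Y=\Gamma(G)$. The adjunction on algebras is
assertion (2).

The bimodule $A$ is the geometric realization of its bar resolution,
with terms $A\otimes A^{\otimes k}\otimes A$. Therefore $\Lambda$ is the
geometric realization of the functors
\[ \Lambda_k(S)=S\boxtimes(A\otimes A^{\otimes k}\otimes A). \]
The bimodule $\Lambda_k(S)$ is free on $S\boxtimes A^{\otimes k}$, so
the right adjoint of $\Lambda_k$ takes $G$ to $G(-,A^{\otimes k})$. This
gives $Y\simeq\Tot Y^\bullet$. The unit of $Y$ is adjoint to $f$, and
the augmentation of the bar resolution restricts to $\mu_k$ on the
generators. This proves (1).

Naturality in $(G,f)$ is clear. For a monoidal functor
$u:\cJ'\to\cJ$, the monoidal functors $u_!$ and $(u\times1)_!$ commute
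with $\boxtimes$. So they intertwine the monoidal functors $\Lambda$ and
the resolutions $\Lambda_\bullet$. Passing to right adjoints proves (3).
\end{proof}

\begin{remark}\label{rem:hochschild}
The bar resolution shows that $Y^\bullet$ has the Hochschild operators.
The inner cofaces precompose with the multiplication of $A$, and the
codegeneracies insert its unit. The outer cofaces multiply by $f$ on the
left and on the right, using the product of $G$.
\end{remark}

\part{Centers of $n$-oids}\label{part:center}

In this part we apply Proposition~\ref{prop:conv} once for each of the
products $\bx{1},\dots,\bx{n}$. The remaining product $\bx{0}$ is then
supplied by composition. For that last step we must control operations
with several inputs at every stage.

\section{Centralizers}\label{sec:centralizers}

This section introduces the property that is preserved by the
induction. We first record some facts about presheaves.

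For a presheaf $G$ we write $|G|$ for its colimit, and we regard spaces
as constant presheaves. A representable presheaf has contractible
colimit. A map of presheaves is \emph{cartesian} if all of its
naturality squares are pullbacks.

\begin{lemma}\label{lem:cart}
Let $\cJ$ be a category, assumed monoidal in {\rm(3)} and {\rm(4)}.
\begin{enumerate}
\item A limit of cartesian maps in $\PSh(\cJ)$ is cartesian.
\item A map $F\to G$ is cartesian if and only if
$F\simeq G\times_{|G|}|F|$.
\item A cartesian map of algebras $F\to G$ induces an equivalence
\[ \Map_\Alg(yR,F)\simeq\Map_\Alg(yR,G) \]
for every $R\in\Alg(\cJ)$.
\item Let $G$ be an algebra and let $z:yZ\to G$ be a cartesian map
through which the unit of $G$ factors. Then $Z$ has an algebra structure
for which $z$ is a map of algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds because limits commute with pullbacks. Assertion (2)
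is descent for spaces \cite[Theorem~6.1.3.9]{HTT}.

The functor $|-|$ is left Kan extension along $\cJ\to*$, so it is
monoidal. Its adjunction with the constant presheaf functor passes to
algebras. In (3), the pullback in (2) is therefore a pullback of
algebras. For a monoid $S$ in spaces we have
\[ \Map_\Alg(yR,S)\simeq\Map_\Alg(|yR|,S)\simeq *, \]
since the trivial monoid is initial. This proves (3).

In (4), assertion (2) identifies $yZ$ with the fiber of $G\to|G|$ over
the unit of the monoid $|G|$. This fiber is an algebra over $G$. Since
$y$ is monoidal and fully faithful, $Z$ is an algebra in $\cJ$.
\end{proof}

\begin{definition}\label{def:centralizer}
Let $\cA$ be an operad over $\LM$. An operation $z\in\Mul(Z,A;B)$ is
\emph{universal} if, for every $p\ge1$, composition with $z$ is a
cartesian map
\[ \Mul(-;Z)\longrightarrow\Mul(-,A;B) \]
of presheaves on $\cA_{\mathfrak a}^p$. We say that $\cA$ \emph{has
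centralizers} if every $g\in\Mul(X,A;B)$ is the composite of a map
$X\to Z$ and a universal operation $z\in\Mul(Z,A;B)$.
\end{definition}

Apply Lemma~\ref{lem:cart}(2) with $p=1$. It shows that $Z$ represents
the fiber of
\[ \Mul(-,A;B)\longrightarrow|\Mul(-,A;B)| \]
over the point determined by $g$, and that $z$ is the inclusion of this
fiber. Thus $(Z,z)$ is determined by $g$. We write $Z=Z(g)$ and call it
the \emph{centralizer} of $g$.

\begin{example}\label{ex:base}
Let $\cX$ be an enriched $n$-oidal category. Equivalences are cartesian,
so $\cX_0$ has centralizers, and $Z(g)=\cK(A,B)$ for every $g$. If $\cD$
has totalizations, then so does $\cX_0$, because
\[ \Mul(\vec X;-)\simeq\Map(X_1\bx{0}\cdots\bx{0}X_p,-). \]
\end{example}

\begin{remark}
Suppose that $\cA_{\mathfrak a}$ has an initial object $o$. Then
$|\Mul(-,A;B)|$ is $\Mul(o,A;B)$. So $Z(g)$ classifies the operations
$(R,A)\to B$ that extend the restriction of $g$ to $o$. This is the form
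of the definition in \cite[\S5.3.1]{HA}.
\end{remark}

\section{Centralizers of operations between algebras}\label{sec:step}

The goal of this section is the inductive step. We use the notation of
\S\ref{sec:operations}.

\begin{theorem}\label{thm:step}
Let $\cA$ be a monoid in $\Op^0(\LM)$ that has totalizations and
centralizers. Then $\Alg(\cA)$ has totalizations and centralizers.

More precisely, let $g\in\Mul_{\Alg(\cA)}(R,A;B)$, and let $f$ be its
restriction along $\one\to R$. Then the underlying object of $Z(g)$ is
\[ \Tot_k\ Z(f\mu_k),\qquad f\mu_k\in\Mul_\cA(\one,A^{\otimes k};B). \]
The cosimplicial operators are induced by those of
Remark~\ref{rem:hochschild}.
\end{theorem}

\begin{proof}
Totalizations were treated in Lemma~\ref{lem:tot}. We construct the
centralizer of $g$ in three steps.

\smallskip
\emph{Step 1: construction of $Z$.}
By \eqref{eq:mulK}, $f$ is a map of algebras $y(\one,A)\to G^1_B$. Let
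$Y=Y(G^1_B,f)$, so that
\[ Y^k=\Mul_\cA(-,A^{\otimes k};B)\in\PSh(\cD). \]
The unit of $Y$ gives compatible points of the spaces $|Y^k|$. The
fibers of $Y^k\to|Y^k|$ over these points form a cosimplicial presheaf.
Since $\cA$ has centralizers, its terms are represented by the objects
$Z^k=Z(f\mu_k)$.

We obtain a cosimplicial object $Z^\bullet$ of $\cD$ and a factorization
\[ y\one\longrightarrow yZ^\bullet\xrightarrow{\ z^\bullet\ }Y^\bullet \]
in which every $z^k$ is universal. Put $Z=\Tot Z^\bullet$, and let
$z:yZ\to Y$ be the limit of the $z^k$. It is cartesian by
Lemma~\ref{lem:cart}(1), and the unit of $Y$ factors through it. By
Lemma~\ref{lem:cart}(4), $Z$ is an algebra and $z$ is a map of algebras.
By Proposition~\ref{prop:conv}(2), $z$ determines an operation
\[ \mathrm{ev}\in\Mul_{\Alg(\cA)}(Z,A;B) \]
whose restriction to $\one$ is $f$.

\smallskip
\emph{Step 2: composition with $\mathrm{ev}$.}
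Fix $p\ge1$. Pulling \eqref{eq:composition} back along $B$ gives a map
of algebras
\[ c:(t\times1)^*G^1_B\longrightarrow(s\times1)^*G^p_B \]
in $\PSh(\cU_p\times\cK)$. The unit of $\cU_p$ is an operation
$\vec\one\to\one$, where $\vec\one=(\one,\dots,\one)$. The map $c$ takes
$f$ to its composite $f_p:y(\vec\one,A)\to G^p_B$ with this operation.
Put $Y_p=Y(G^p_B,f_p)$, so that
\[ Y_p^k=\Mul_\cA(-,A^{\otimes k};B)\in\PSh(\cD^p). \]

By Proposition~\ref{prop:conv}(3), $c$ induces a map of algebras
$t^*Y\to s^*Y_p$. By Lemma~\ref{lem:el} this gives a monoidal functor
\[ \kappa:\cU_p\times_\cD\el(Y)\longrightarrow\el(Y_p) \]
over $\cD^p$. The naturality in Proposition~\ref{prop:conv}(3) describes
$\kappa$ in two ways.
\begin{enumerate}
\item[(a)] On algebras, $\kappa$ is composition of operations in
$\Alg(\cA)$.
\item[(b)] On underlying presheaves, $t^*Y\to s^*Y_p$ is the
totalization of a cosimplicial map $t^*Y^\bullet\to s^*Y_p^\bullet$
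whose terms are composition of operations in $\cA$.
\end{enumerate}

The pair $(Z,z)$ is an algebra in $\el(Y)$. Pulling back along it gives
a lax monoidal functor $(\cU_p)_Z\to\cU_p\times_\cD\el(Y)$. Its
composite with $\kappa$ is a lax monoidal functor between monoidal right
fibrations over $\cD^p$. It therefore corresponds to a map of algebras
\[ \varphi:F^p_Z\longrightarrow Y_p. \]

We claim that $\varphi$ is cartesian. Its underlying map sends
$h:\vec X\to Z$ to $\kappa(h,z)$. This formula is functorial in the pair
$(Z,z)$ and in the map $t^*Y\to s^*Y_p$. By (b), it gives a cone from
$\varphi$ to the cosimplicial diagram of maps
\[ \varphi^k:\Mul_\cA(-;Z^k)\longrightarrow Y_p^k,\qquad
   h\longmapsto z^k\circ h. \]
On targets this is a limit cone by Proposition~\ref{prop:conv}(1). On
sources it is a limit cone because $\cA$ has totalizations. Each
$\varphi^k$ is cartesian because $z^k$ is universal. The claim follows
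from Lemma~\ref{lem:cart}(1).

\smallskip
\emph{Step 3: universality.}
By \eqref{eq:mulD} and Lemma~\ref{lem:cart}(3), the map $\varphi$
induces equivalences
\[ \Mul_{\Alg(\cA)}(\vec R;Z)\simeq\Map_\Alg(y\vec R,Y_p), \]
natural in $\vec R\in\Alg(\cD)^p$. By Proposition~\ref{prop:conv}(2) and
\eqref{eq:mulK}, the right side is the fiber over $f_p$ of
\[ \Mul_{\Alg(\cA)}(\vec R,A;B)\longrightarrow
   \Mul_{\Alg(\cA)}(\vec\one,A;B). \]
By (a), the resulting map to $\Mul_{\Alg(\cA)}(\vec R,A;B)$ is
composition with $\mathrm{ev}$.

Composition with $\mathrm{ev}$ is thus a pullback of a map of constant
presheaves, and so it is cartesian. Hence $\mathrm{ev}$ is universal.
For $p=1$ the operation $g$ lies in the fiber over $f$. Therefore it
factors through $\mathrm{ev}$, and $Z(g)=Z$.
\end{proof}

\section{The center of an $n$-oid}\label{sec:center}

In this section we add the composition product and prove
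Theorem~\ref{thm:A}. Let $n\ge1$, and let $\cX$ be an enriched $n$-oidal
category for which $\cD$ has totalizations. By Example~\ref{ex:base},
Lemma~\ref{lem:operads} and Theorem~\ref{thm:step}, all the operads
$\cX_0,\dots,\cX_n$ have totalizations and centralizers.

Let $M$ be an enriched $n$-oid. By Lemma~\ref{lem:operads}, $(v,M)$ is
an object of $\LMod(\cX_n)$. Let $a\in\Mul_{\cX_n}(v,M;M)$ be the
action.

\begin{definition}\label{def:center}
The \emph{homotopy center} of $M$ is $Z(M)=Z(a)$.
\end{definition}

We unwind this definition. By Theorem~\ref{thm:step}, the underlying
$(n-1)$-oid of $Z(M)$ is the totalization of the centralizers in
$\cX_{n-1}$ of the multiplications $M^{\bx{n}k_n}\to M$. Each of these
is in turn a totalization of centralizers in $\cX_{n-2}$, and so on. In
$\cX_0$ the centralizers are the hom objects
$\cK(M^{k_1,\dots,k_n},M)$. The forgetful functors preserve
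totalizations by Lemma~\ref{lem:tot}. So the underlying object of $Z(M)$
in $\cD$ is the nested totalization \eqref{eq:center}.

We need Lurie's theorem on endomorphism objects in a form that does not
assume the existence of tensors.

\begin{lemma}\label{lem:end}
Let $\cB$ be an operad over $\LM$, and let $m\in\cB_{\mathfrak m}$.
Suppose that $z\in\Mul(Z,m;m)$ induces equivalences
\[ \Mul(\vec X;Z)\simeq\Mul(\vec X,m;m) \]
for all lists $\vec X$, including the empty one. Then
$\LMod(\cB)\times_{\cB_{\mathfrak m}}\{m\}$ has a final object. Its
underlying object is $Z$, and its action is $z$.
\end{lemma}

\begin{proof}
The $\LM$-monoidal envelope of $\cB$ contains $\cB$ as a full suboperad
\cite[\S2.2.4]{HA}. It consists of a monoidal category of lists
$\vec X$, acting on a category of lists $(\vec X,N)$. The hypothesis
says that the one-element list $Z$ is an endomorphism object of $m$ for
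this action.

By \cite[Theorem~4.7.1.34 and Corollary~4.7.1.40]{HA}, an endomorphism
object of $m$ has an algebra structure that makes it final among the
algebras acting on $m$. This final object lies in the full subcategory
$\LMod(\cB)\times_{\cB_{\mathfrak m}}\{m\}$, so it is final there.
\end{proof}

We put
\[ \Act(M)=\Alg^n(\LMod(\cX))_{(v,M)/}
   \times_{\Alg^n(\cK)_{M/}}\{\mathrm{id}_M\}. \]
Since $v$ is initial, an object of $\Act(M)$ is an $(n+1)$-oid in $\cD$
with an action on $M$ that extends the action of $v$.

\begin{theorem}\label{thm:center}
The category $\Act(M)$ has a final object, and its underlying $n$-oid is
$Z(M)$. In particular, the homotopy center \eqref{eq:center} is an
$(n+1)$-oid in $\cD$.
\end{theorem}

\begin{proof}
Let $\cB$ be the operad of objects of $\cX_n$ under the $\LM$-algebra
$(v,M)$ \cite[Theorem~2.2.2.4]{HA}. Its objects of color $\mathfrak a$
are maps $v\to R$, and those of color $\mathfrak m$ are maps $M\to N$.
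Its $\LM$-algebras are the $\LM$-algebras of $\cX_n$ under $(v,M)$. For
$m=\mathrm{id}_M$, Lemma~\ref{lem:operads} therefore gives
\[ \LMod(\cB)\times_{\cB_{\mathfrak m}}\{m\}\simeq\Act(M). \]

Write $Z=Z(a)$. The factorization of $a$ consists of a map $v\to Z$, a
universal operation $z$, and an identification of their composite with
$a$. These data are an object $Z$ of $\cB$ and an operation
$z\in\Mul_\cB(Z,m;m)$.

Let $\vec R$ be a list of $p$ objects of $\cB_{\mathfrak a}$, and let
$\vec v=(v,\dots,v)$. The map $\Mul_\cB(\vec R;Z)\to\Mul_\cB(\vec R,m;m)$
is a map between vertical fibers of the square
\[ \begin{array}{ccc}
   \Mul_{\cX_n}(\vec R;Z)&\longrightarrow&\Mul_{\cX_n}(\vec R,M;M)\\[1mm]
   \big\downarrow&&\big\downarrow\\[1mm]
   \Mul_{\cX_n}(\vec v;Z)&\longrightarrow&\Mul_{\cX_n}(\vec v,M;M).
   \end{array} \]
For $p\ge1$ the square is a pullback because $z$ is universal. For $p=0$
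it is a pullback because its vertical maps are identities. Thus the
hypothesis of Lemma~\ref{lem:end} holds, and the theorem follows.
\end{proof}

The universal property gives comparison maps between centers. Let
$\Phi:\cX\to\cX'$ be a morphism in $\Op^n(\LM)$, not necessarily strong,
to another enriched $n$-oidal category whose base has totalizations.
Restricting scalars along $v'\to\Phi(v)$ makes $\Phi(M)$ an enriched
$n$-oid.

\begin{corollary}\label{cor:lift}
There is an essentially unique map of $(n+1)$-oids
$\Phi(Z(M))\to Z(\Phi(M))$ that is compatible with the actions on
$\Phi(M)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:alg}, $\Phi$ takes the action of $Z(M)$ on $M$ to an
object of $\Act(\Phi(M))$. Now apply Theorem~\ref{thm:center}.
\end{proof}

\section{Special cases}\label{sec:examples}

We conclude with three cases of Theorem~\ref{thm:center}: ordinary
categories, a symmetric monoidal base, and endomorphisms of a map
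monoidale.

First suppose that $\cD$ and $\cK$ are ordinary categories. A
totalization is then the equalizer of the first two cofaces. So $Z(M)$
is an iterated equalizer, the ordinary center of $M$, and it is an
$(n+1)$-oid. For $n=1$ it is the equalizer of
$\cK(\one,M)\rightrightarrows\cK(M,M)$ considered in \cite{BM1}.

Let $\Phi$ be a comparison functor from such an ordinary structure to an
$\infty$-categorical one. Then Corollary~\ref{cor:lift} says that the
center maps to the homotopy center by a map of $(n+1)$-oids. This is the
compatibility asked for in the conjecture.

Next, a symmetric monoidal category is $(n+1)$-oidal with all products
equal. Its $(n+1)$-oids are the $E_{n+1}$-algebras, by Dunn additivity
\cite[Theorem~5.1.2.2]{HA}. We obtain the following.

\begin{corollary}\label{cor:sym}
Let $\cD$ be a symmetric monoidal category with totalizations, and let
$\cK$ be an $n$-oidal category enriched over $\cD$. Then the homotopy
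center of every enriched $n$-oid in $\cK$ is an $E_{n+1}$-algebra in
$\cD$.
\end{corollary}

When $\cK=\cD$ is presentably symmetric monoidal, this is the higher
Deligne conjecture as proved in \cite[\S5.3.1]{HA}. The corollary does
not require the interchange maps of $\cK$ to be invertible or its units
to agree.

\begin{remark}\label{rem:operad}
Let $\cD$ be the category of chain complexes over a commutative ring. By
\cite{Hi}, an $E_{n+1}$-algebra in $\cD$ is represented by a strict
algebra over the chains on the Fulton--MacPherson operad. By \cite{Ba},
that operad is the symmetrization of a contractible $(n+1)$-operad. So
in this case a contractible $(n+1)$-operad acts on a complex
representing $Z(M)$.
\end{remark}

Finally, let $A$ be a map monoidale in a monoidal $(\infty,2)$-category
$\cZ$. By \cite[Theorems~1.1 and 1.2]{T3}, the category $\cD=\cZ(A,A)$
is duoidal, with convolution as $\bx{0}$ and composition as $\bx{1}$.
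Its duoids are called monoidal monads on $A$.

Suppose that each functor $-\bx{0}F$ has a right adjoint $[F,-]$.
Pulling $\cD$ back along $\LM^\otimes\to\Ass^\otimes$ then makes it a
$1$-oidal category enriched over itself. An enriched $1$-oid is a monad
on $A$ with a compatible convolution action of $\mathrm{id}_A$. We call
it a strong monad.

\begin{corollary}
Suppose in addition that $\cZ(A,A)$ has totalizations. For every strong
monad $T$ on $A$, the endomorphism $\Tot_k\,[T^{\circ k},T]$ is a
monoidal monad. It is final among the monoidal monads with an action on
$T$ that extends the action of $\mathrm{id}_A$.
\end{corollary}

\begin{proof}
This is Theorem~\ref{thm:center} with $n=1$ and $\cK=\cD$.
\end{proof}

\end{document}
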